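\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def \CC{{\mathbb C}}
\def \PP{{\mathbb P}}
\def \RR{{\mathbb R}}
\def \ZZ{{\mathbb Z}}
\def \I{{\mathcal I}}
\def \Hom{\mathrm{Hom}}

\begin{document}

\title[Quasitoric orbifolds]{Almost complex structure on quasitoric orbifolds by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a positively omnioriented quasitoric orbifold carries an invariant almost complex structure, orthogonal for a prescribed invariant metric. We use no obstruction theory. We obtain the structure by a formula from one generic constant matrix. In particular, we recover Kustarev's theorem on quasitoric manifolds.
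\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Quasitoric manifolds were introduced by Davis and Januszkiewicz \cite{DJ}, who asked when they admit a torus invariant almost complex structure. The answer is that they do exactly when they admit a positive omniorientation. This criterion is stated by Civan \cite{Civ}, with an argument based on the Euler number. Kustarev \cite{Kus} constructed the invariant structure in all dimensions, and he credits Dobrinskaya with the case of polytopes of dimension at most seven. Ganguli and Poddar treated four dimensional quasitoric orbifolds in \cite{GP4}. They then adapted Kustarev's method to orbifolds of any dimension in \cite[Theorem 3.1]{GP}, the first main result of their study of blowdowns and McKay correspondence. In this article we give a simpler proof of that theorem (Theorem \ref{thmacs}). We do not revisit the extension theorem or the McKay correspondence of \cite{GP}.

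The proofs in \cite{Kus} and \cite{GP}, which are the only general ones we know, build the structure over successive skeleta of the polytope. A face of dimension $d$ contributes an obstruction in $\pi_{d-1}(SO(2d)/U(d))$. One must identify these groups coherently across faces, prove that the obstructions form a cocycle, and use the stability of the groups to correct the structure on the preceding skeleton. None of these steps is needed here, and no homotopy group appears.

We start instead from the stable splitting of the tangent bundle. It comes from the moment-angle manifold of \cite{DJ} and is due to Buchstaber and Ray \cite{BR}; we use the description by quadrics given by Buchstaber, Panov and Ray \cite{BPR}. The orbifold version was obtained by Poddar and Sarkar \cite{PS}. We derive what we need in section \ref{tangent}. The splitting presents the tangent bundle as the orthogonal complement of a family of real linear isometries $\CC^r\to\CC^m$. The problem is to cancel the summand $\CC^r$. A theorem of Thomas \cite{Th} does this for manifolds, but, as noted in \cite{Kus}, it does not give an invariant structure.

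Our argument has two steps. If the complex linear part of an isometry is injective, then the two maps have canonically isomorphic cokernels (Lemma \ref{linear}). After a generic constant perturbation the complex linear part is injective everywhere (Lemma \ref{generic}). Indeed, over a face of dimension $d\ge 1$ injectivity fails in codimension $2d>d$, and the vertices are taken care of by positivity. The tangent bundle is then the cokernel of a complex linear map.

The linear algebra is not new: the complex linear part of an orthogonal map, and the dense set on which it is invertible, are familiar from the theory of the spin representation, see \cite[Chapter 12]{PrS}. The use of polar decomposition to adapt a complex structure to a metric is also standard. Our contribution is the equivariant cancellation by general position. Apart from calculus and linear algebra, it uses two facts. The zero set of a nonzero real analytic function on a connected open subset of $\RR^s$ has measure zero, and so does the image in $\RR^s$ of a manifold of dimension less than $s$ under a smooth map.

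\section{Quasitoric orbifolds}\label{qo}

In this section we recall the definitions, following \cite{GP}, and describe the tangent bundle. Throughout, $i=\sqrt{-1}$ and $\langle\,,\rangle$ is the real Euclidean inner product. For $z,x\in\CC^m$ we write $zx$ for the coordinatewise product. For $I\subset\{1,\ldots,m\}$ we write $\CC^I\subset\CC^m$ and $T^I\subset T^m=U(1)^m$ for the coordinate subspace and subtorus. The $j$-th coordinate line and circle are denoted by $\CC_j$ and $T_j$.

\subsection{Construction}
Let $n\ge1$ and let
\[
P=\{p\in\RR^n : l_j(p)\ge0,\ 1\le j\le m\},\qquad l_j(p)=\langle\nu_j,p\rangle+c_j,
\]
be a simple $n$-polytope with facets $F_j=P\cap\{l_j=0\}$. Put $r=m-n\ge1$. For a face $F$, let $F^\circ$ be its relative interior and let $\I(F)=\{j:F\subset F_j\}$. The vectors $\nu_j$, $j\in\I(F)$, are linearly independent.

Let $N\cong\ZZ^n$ and $T_N=(N\otimes\RR)/N$. Choose characteristic vectors $\lambda_1,\ldots,\lambda_m\in N$ so that the $\lambda_j$, $j\in\I(F)$, are linearly independent for every face $F$. We do not need them to be primitive. They define a homomorphism $\Lambda:T^m\to T_N$, which sends $(e^{2\pi iq_j})_j$ to the class of $\sum q_j\lambda_j$. The quasitoric orbifold ${\bf X}$ has underlying space
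\[
X=(P\times T_N)/\sim,
\]
where $(p,t)\sim(p,s)$ if $p\in F^\circ$ and $s^{-1}t\in\Lambda(T^{\I(F)})$. The part of $X$ lying over a subset $F\subset P$ is denoted by $X(F)$.

\subsection{Orbifold charts}
For a vertex $v$, let $U_v$ be the set of $p\in P$ with $l_j(p)>0$ for all $j\notin\I(v)$. The chart $\widetilde X_v$ consists of the points of $\CC^{\I(v)}$ of the form
\begin{equation}\label{coord}
z_j=\sqrt{l_j(p)}\,e^{2\pi iq_j},\qquad j\in\I(v),\quad p\in U_v .
\end{equation}
The functions $l_j$, $j\in\I(v)$, are affine coordinates on $\RR^n$. Hence $\widetilde X_v$ is open and $p$ is an affine function of the $|z_j|^2$. The point \eqref{coord} lies over $[p,\sum q_j\lambda_j]\in X$, and the local group is $T^{\I(v)}\cap\ker\Lambda$. A change of charts from $\widetilde X_v$ to $\widetilde X_{v'}$ keeps $p$ fixed and replaces the angles $q$ by the angles $q'$ determined by
\begin{equation}\label{change}
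\sum_{j\in\I(v')}q'_j\lambda_j=\sum_{j\in\I(v)}q_j\lambda_j+\eta,
\end{equation}
for a constant $\eta\in N$.

\begin{remark}
In \cite{GP} the polytope need only be diffeomorphic to a convex one, and $l_j$ may be any defining function of $F_j$. This gives no further orbifolds. Transport the data to the convex polytope. Two defining functions of $F_j$ differ by a smooth positive factor $u_j$. The maps $z_j\mapsto\sqrt{u_j(p)}\,z_j$ are equivariant diffeomorphisms of charts, and they commute with \eqref{change} because they fix $p$ and $q$.
\end{remark}

\subsection{Invariance}
As in \cite{GP}, a metric or an almost complex structure on ${\bf X}$ is called \emph{invariant} if, for every face $F$, it is $T^{\I(F)}$-invariant in a uniformizing neighborhood of each point of $X(F^\circ)$. We call it \emph{fully invariant} if it is $T^{\I(v)}$-invariant on the whole of each chart $\widetilde X_v$. For a manifold, the latter means $T_N$-invariant.

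\subsection{Omniorientation}
In a chart, the characteristic suborbifold ${\bf X}(F_j)$ is the hyperplane $z_j=0$. We call $\CC_j$ its \emph{normal line}. An omniorientation consists of orientations of ${\bf X}$ and of all the ${\bf X}(F_j)$, so it orients the normal lines. Replacing $\lambda_j$ by $-\lambda_j$ just conjugates $z_j$. We therefore choose the signs of the $\lambda_j$ so that each normal line has its complex orientation. The omniorientation is \emph{positive} if, at the origin of every chart $\widetilde X_v$, the orientation of ${\bf X}$ is the complex orientation of $\CC^{\I(v)}$.

\subsection{Tangent bundle}\label{tangent}
For $p\in P$ put $z(p)=(\sqrt{l_1(p)},\ldots,\sqrt{l_m(p)})$. The moment-angle manifold is
\[
Z=\{t\,z(p):t\in T^m,\ p\in P\}\subset\CC^m .
\]
Define $s_v:\widetilde X_v\to Z$ by adjoining to \eqref{coord} the positive coordinates $z_j=\sqrt{l_j(p)}$, $j\notin\I(v)$. This map is smooth and $T^{\I(v)}$-equivariant. Let $H=\ker\Lambda$, and let
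\[
A=\Big\{a\in\RR^m:\sum a_j\nu_j=0\Big\},\qquad
B=\Big\{b\in\RR^m:\sum b_j\lambda_j=0\Big\}.
\]
Then $W=A\oplus iB$ is a real subspace of $\CC^m$ of dimension $2r$. For $z\in Z$ define
\[
E_z=(zW)^\perp\subset\CC^m .
\]

\begin{lemma}\label{bundle}
The set $Z$ is a smooth manifold, and the spaces $E_z$ form a smooth $T^m$-invariant bundle $E$ of rank $2n$ over it. There are $T^{\I(v)}$-equivariant isomorphisms $\theta_v:\mathcal T\widetilde X_v\to s_v^*E$ which are the identity on normal lines. For every change of charts $\phi$ there is a smooth $H$-valued function $h$ with
\begin{equation}\label{compat}
s_{v'}\circ\phi=h\,s_v,\qquad \theta_{v'}\circ d\phi=h\,\theta_v .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $z\in Z$ lies over $F^\circ$ and $z(a+ib)=0$ with $a\in A$, $b\in B$. Then $a$ and $b$ are supported in $\I(F)$, so both vanish by linear independence. Thus $zW$ has dimension $2r$. The set $Z$ is defined by the equations $\sum a_j(|z_j|^2-c_j)=0$, $a\in A$, whose gradients are $2za$. Hence $Z$ is smooth with normal space $zA$, and $E$ is a smooth invariant bundle of rank $2n$. The tangent space of the orbit $Hz$ is $izB$. So $E_z$ is the orthogonal complement of this orbit in $\mathcal T_zZ$.

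Let $\theta_v$ be $ds_v$ followed by orthogonal projection to $E$. The coordinates of $s_v$ outside $\I(v)$ are real and positive. So if $izb$ with $b\in B$ is in the image of $ds_v$, then $b$ is supported in $\I(v)$ and vanishes. As $ds_v$ is injective, $\theta_v$ is injective, hence an isomorphism. Where $z_j=0$ we have $d|z_j|^2=0$ and $\CC_j\perp zW$, so $\theta_v$ is the identity on $\CC_j$.

Extend the angles $q,q'$ in \eqref{change} by zero to $\RR^m$, and put $h=(e^{2\pi i(q'_j-q_j)})_j$. Then $h\in H$ and $s_{v'}\circ\phi=hs_v$. By \eqref{change}, $q'-q$ is an affine function of the $q_j$ with $j\in\I(v)\setminus\I(v')$. The corresponding $z_j$ do not vanish on the overlap, so $h$ is smooth. When we differentiate $hs_v$, the term containing $dh$ is tangent to the $H$-orbit and projects to zero. This proves \eqref{compat}.
\end{proof}

By \eqref{compat}, a $T^m$-invariant complex structure on $E$ defines a fully invariant almost complex structure on ${\bf X}$. Similarly the orientation of ${\bf X}$ orients the spaces $E_{z(p)}$, continuously in $p$. At a vertex, $\theta_v$ is the identity of $\CC^{\I(v)}$. Therefore positivity says that
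\begin{equation}\label{positive}
E_{z(v)}=\CC^{\I(v)}\ \text{ as oriented spaces, for every vertex } v .
\end{equation}

\section{Almost complex structure}\label{acs}

From now on the omniorientation of ${\bf X}$ is positive.

\begin{defn}
An almost complex structure on ${\bf X}$ respects the omniorientation if it induces the orientation of ${\bf X}$ and acts as multiplication by $i$ on every normal line.
\end{defn}

The complex linear part of a real linear map $\Phi:\CC^r\to\CC^m$ is
\[
\Phi^c(w)=\tfrac12\big(\Phi(w)-i\Phi(iw)\big).
\]

\begin{lemma}\label{linear}
If $\Phi$ is an isometric embedding and $\Phi^c$ is injective, then the quotient map $\Phi(\CC^r)^\perp\to\CC^m/\Phi^c(\CC^r)$ is an isomorphism.
\end{lemma}

\begin{proof}
The vectors $x=\Phi(w)$ and $y=-i\Phi(iw)$ have equal length, so $\langle x+y,x\rangle=\frac12|x+y|^2$. In other words,
\[
\langle\Phi^c(w),\Phi(w)\rangle=|\Phi^c(w)|^2 .
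\]
Hence no nonzero vector of $\Phi^c(\CC^r)$ is orthogonal to $\Phi(\CC^r)$. The quotient map is thus injective, and both spaces have real dimension $2n$.
\end{proof}

Let $\mathcal M=\Hom_\RR(\CC^r,\CC^m)$. Let $\mathcal U$ be the set of $M\in\mathcal M$ for which
\begin{equation}\label{split}
E_z\oplus\CC^r\to\CC^m,\qquad (x,w)\mapsto x+zM(w),
\end{equation}
is an orientation preserving isomorphism at $z=z(p)$ for every $p\in P$. This set is open because $P$ is compact. It is also nonempty. Indeed, any isomorphism $M:\CC^r\to W$ makes \eqref{split} invertible for all $p$. The sign of the determinant is constant on $P$, and if it is negative we precompose $M$ with a reflection.

For $M\in\mathcal U$, invariance shows that \eqref{split} is invertible for all $z\in Z$. In particular $zM$ is injective, and it has a polar decomposition
\begin{equation}\label{polar}
zM=\Phi_zS_z,\qquad S_z=\big((zM)^{\top}(zM)\big)^{1/2}.
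\end{equation}
Here $\top$ is the real transpose. The map $\Phi_z$ is an isometric embedding with the same image as $zM$. It depends smoothly on $z$, and $\Phi_{tz}=t\Phi_z$ for $t\in T^m$.

\begin{lemma}\label{generic}
For almost every $M\in\mathcal U$, the map $\Phi_z^c$ is injective for all $z\in Z$.
\end{lemma}

\begin{proof}
Since $\Phi^c_{tz}=t\Phi^c_z$, it is enough to consider the points $z=z(p)$. Fix a face $F$, of dimension $d$. Call $M\in\mathcal U$ bad if $\Phi^c_{z(p)}$ has a kernel for some $p\in F^\circ$. As there are finitely many faces, it suffices to show that the bad $M$ have measure zero. For $p\in F^\circ$ exactly $k=r+d$ coordinates of $z(p)$ are nonzero. We write $\CC^m=\CC^k\oplus\CC^{\I(F)}$ accordingly, so that $zM$ and $\Phi_z$ take values in $\CC^k$.

Suppose $d=0$, so that $k=r$. By \eqref{positive} and \eqref{split}, $zM$ lies in the connected group $GL^+(2r,\RR)$. On this group the function
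\[
L\mapsto{\det}_\CC\Big(\big(L(L^\top L)^{-1/2}\big)^c\Big)
\]
is real analytic and takes the value $1$ at the identity. So its zero set has measure zero. The bad $M$ lie in the preimage of this set under the linear surjection $M\mapsto zM$ onto $\Hom_\RR(\CC^r,\CC^r)$, and so they have measure zero too.

Suppose $d\ge1$. Let $\mathcal V$ be the Stiefel manifold of real linear isometric embeddings $\CC^r\to\CC^k$. Let $\mathcal S$ be the space of positive definite symmetric operators on $\CC^r=\RR^{2r}$. By polar decomposition, $\dim\mathcal V+\dim\mathcal S=\dim\Hom_\RR(\CC^r,\CC^k)$. Consider
\[
\Sigma=\{(\ell,\Phi)\in\CC\PP^{r-1}\times\mathcal V:\ \Phi^c|_\ell=0\}.
\]
Fix a line $\ell$ and a unit vector $w\in\ell$, and extend $w,iw$ to a real orthonormal basis of $\CC^r$. Then $\Phi\in\mathcal V$ is the same as an orthonormal frame $\Phi(w),\Phi(iw),\ldots$ in $\RR^{2k}$. The condition $\Phi^c|_\ell=0$ reads $\Phi(iw)=-i\Phi(w)$. It prescribes the second vector of the frame, which would otherwise range over a sphere $S^{2k-2}$. So it defines a submanifold of $\mathcal V$ of codimension $2k-2$. Since $U(r)$ permutes the lines transitively, $\Sigma$ is a smooth fiber bundle over $\CC\PP^{r-1}$, and
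\[
\dim\Sigma=(2r-2)+\dim\mathcal V-(2k-2)=\dim\mathcal V-2d .
\]
By \eqref{polar}, every bad $M$ is in the image of the smooth map
\begin{gather*}
F^\circ\times\Sigma\times\mathcal S\times\Hom_\RR(\CC^r,\CC^{\I(F)})\to\mathcal M,\\
(p,(\ell,\Phi),S,M')\mapsto\big(z(p)^{-1}\Phi S,\ M'\big),
\end{gather*}
where $z(p)^{-1}$ is the inverse of multiplication by $z(p)$ on $\CC^k$. The domain has dimension $\dim\mathcal M+d-2d<\dim\mathcal M$. Hence the image has measure zero.
\end{proof}

\begin{theorem}\label{thmacs}
For every invariant metric $\mu$ on a positively omnioriented quasitoric orbifold ${\bf X}$, there is a $\mu$-orthogonal invariant almost complex structure $J$ on ${\bf X}$ that respects the omniorientation. If $\mu$ is fully invariant, then so is $J$.
\end{theorem}

\begin{proof}
Choose $M$ as in Lemma \ref{generic}. The spaces $Q_z=\CC^m/\Phi^c_z(\CC^r)$ form a smooth $T^m$-equivariant complex vector bundle over $Z$. Define
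\begin{equation}\label{kappa}
\kappa_z:E_z\to Q_z,\qquad \kappa_z(x)=x-\Phi_z\Phi_z^\top x \mod \Phi_z^c(\CC^r).
\end{equation}
This is the orthogonal projection $E_z\to\Phi_z(\CC^r)^\perp$ followed by the quotient map. The first is an isomorphism by \eqref{split}, and the second by Lemma \ref{linear}. Both are smooth and equivariant. Thus
\[
J_0=\kappa^{-1}\circ i\circ\kappa
\]
is a $T^m$-invariant complex structure on $E$. By Lemma \ref{bundle} it defines a fully invariant almost complex structure on ${\bf X}$. If $z_j=0$, then $\Phi_z^\top$ vanishes on $\CC_j$, so $\kappa_z$ is complex linear on $\CC_j$. Hence $J_0$ is multiplication by $i$ on every normal line.

Now let $J_0=JR$ be the polar decomposition with respect to $\mu$, with $J$ orthogonal and $R$ symmetric and positive definite. We have
\[
JR=J_0=-J_0^{-1}=(-J^{-1})(JR^{-1}J^{-1}).
\]
Uniqueness of the decomposition gives $J^2=-1$ and $R=JR^{-1}J^{-1}$. The tensor $J$ is smooth, and it is preserved by every local diffeomorphism that preserves $J_0$ and $\mu$. So it is an orthogonal almost complex structure on ${\bf X}$ with the asserted invariance.

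At a point of a chart with $z_j=0$, the circle $T_j$ acts on the tangent space preserving $\mu$ and $J_0$. It rotates $\CC_j$ and fixes the complementary hyperplane. Hence these two subspaces are $\mu$-orthogonal and $J_0$-stable, and the quarter turn $J_0|_{\CC_j}$ is an isometry. Therefore $J=J_0=i$ on $\CC_j$. In particular $J$ is the standard structure at the origin of $\widetilde X_v$. By positivity it induces the orientation of ${\bf X}$ there, and hence everywhere, as $X$ is connected.
\end{proof}

The construction also determines the resulting complex tangent bundle. For manifolds, compare Theorem 2 announced in the arXiv version of \cite{Kus}. Let $L_j=Z\times_H\CC_j$, a complex orbifold line bundle over ${\bf X}$.

\begin{corollary}
For the structure $J$ constructed above there is an exact sequence of complex orbifold vector bundles
\[
0\to{\bf X}\times\CC^{m-n}\to L_1\oplus\cdots\oplus L_m\to(\mathcal T{\bf X},J)\to0 .
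\]
In particular the total Chern class of $J$ is $\prod_{j=1}^m(1+c_1(L_j))$.
\end{corollary}

\begin{proof}
The sequence $0\to Z\times\CC^r\xrightarrow{\Phi^c}Z\times\CC^m\to Q\to0$ is $T^m$-equivariant, with trivial action on $\CC^r$. By \eqref{compat} it descends to ${\bf X}$, and \eqref{kappa} identifies its last term with $(\mathcal T{\bf X},J_0)$. Finally $R=JR^{-1}J^{-1}$ gives $R^{1/2}J_0=JR^{1/2}$, so $R^{1/2}$ is a complex linear isomorphism from $(\mathcal T{\bf X},J_0)$ to $(\mathcal T{\bf X},J)$.
\end{proof}

\end{document}
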